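\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pr}{\partial}
\newcommand{\pit}{\frac{\pi}{2}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Minimal annuli in spherical caps of every radius]{Free boundary and capillary minimal annuli in spherical caps: Classification for every radius}
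\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the embedded free boundary minimal annuli in balls $B_R\subset\Sp^3$ of every radius $R\in(0,\pi)$, and the embedded capillary minimal annuli in the hemisphere with every contact angle. All of them are rotationally symmetric, and polar duality is a bijection between the two classes. There is a radius $\bar R\in(\pit,\pi)$ such that, up to congruence, $B_R$ contains exactly one such annulus if $R\le\pit$ or $R=\bar R$, exactly two if $\pit<R<\bar R$, and none if $R>\bar R$.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns minimal annuli in a geodesic ball $B_R\subset\Sp^3$ which meet $\pr B_R$ at a constant angle $\gamma$. We use the two-parameter framework of Naff and Zhu \cite{NZ25}, and give a complete classification along two lines in it: the free boundary line $\gamma=\pit$ and the hemisphere line $R=\pit$.

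The model result is Brendle's theorem \cite{Br13} that an embedded minimal torus in $\Sp^3$ is a Clifford torus. By reflection, it settles the point $(R,\gamma)=(\pit,\pit)$ where the two lines cross. The limit $R\to0$ on the free boundary line is the uniqueness of the critical catenoid \cite{Ni85,FL14}. This was recently proven by Chodosh--Gianocca \cite{CG26} and by Parise--Zhu \cite{PZ26}, and again by Zhao \cite{Zh26}. Parise and Zhu also obtain rotational symmetry in spherical caps, which had been conjectured for $R\le\pit$ in \cite[Conjecture 6.4]{NZ25}. This line of work rests on the characterisation of rotational annuli by first eigenfunctions \cite{FS16,LM23}, which is available for $R\le \pit$.

For $R>\pit$ the cap is not convex, and we know of no earlier rigidity result. De Oliveira \cite{dO24} constructed a family of rotational examples in this range. Pigazzini \cite{Pi26} showed that some caps contain at least two, and finitely many, of its members. Our first theorem determines all embedded annuli in all caps.

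We say that a surface is \textit{constrained} if its interior lies in the open ball $B_R$, and that it has \textit{simple boundary} if each boundary circle, taken separately, is embedded. We write `FBMA' for `free boundary minimal annulus'. Formula \eqref{eq:family} below defines explicit, pairwise noncongruent, rotationally symmetric FBMA $\cA_\delta$, for $\delta\in(-\pit,\pit)$. Each is embedded and constrained in a ball $B_{R(\delta)}$, and $\cA_0$ is half of the Clifford torus. We set $\bar R=\max_\delta R(\delta)\in(\pit,\pi)$.

\begin{theorem}\label{thm:fb}
Let $R\in(0,\pi)$. Every embedded FBMA constrained in $B_R\subset\Sp^3$ is congruent to some $\cA_\delta$. Up to congruence, the number of these annuli is
\[
\begin{cases}
1,& 0<R\le\pit \text{ or } R=\bar R,\\
2,& \pit<R<\bar R,\\
0,& \bar R<R<\pi.
\end{cases}
\]
For $R\le\pit$, the same holds for constrained immersed FBMA with simple boundary.
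\end{theorem}

Naff and Zhu proved that, for $R\le\pit$, the polar dual (that is, the Gauss map) of an embedded FBMA in $B_R$ is an embedded capillary annulus in the hemisphere with contact angle $R$ \cite[Theorem 1.1]{NZ25}. We remove the restriction on $R$, prove the converse, and identify the surfaces on both sides.

\begin{theorem}\label{thm:dual}
For every $R\in(0,\pi)$, the polar dual of an embedded FBMA constrained in $B_R$ is an embedded capillary minimal annulus constrained in the hemisphere, with contact angle $\min\{R,\pi-R\}$.

Conversely, let $\gamma\in(0,\pit]$. Every immersed capillary minimal annulus constrained in the hemisphere, with contact angle $\gamma$ and simple boundary, is congruent to the polar dual of exactly one $\cA_\delta$. In particular, it is embedded and rotationally symmetric. Up to congruence, the number of these annuli is
\[
\begin{cases}
1,& 0<\gamma<\pi-\bar R \text{ or } \gamma=\pit,\\
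2,& \gamma=\pi-\bar R,\\
3,& \pi-\bar R<\gamma<\pit.
\end{cases}
\]
\end{theorem}

Equivalently, Theorem \ref{thm:dual} lists the capillary minimal cones in a half-space of $\R^4$ whose link is a smooth embedded annulus. Both theorems follow from one statement, which assumes neither embeddedness nor the constraint.

\begin{theorem}\label{thm:radial}
Let $R\in(0,\pi)$. Consider an immersed FBMA in $(\Sp^3,\pr B_R)$ with simple boundary, and suppose that no tangent great sphere at an interior point passes through the centre of $B_R$. Then it is congruent to some $\cA_\delta$.
\end{theorem}

There are three main ingredients.
\begin{itemize}
\item For $R>\pit$ we use Brendle's two-point function. It is noted in \cite{PZ26} that this function does not seem to satisfy a useful boundary inequality. We show that, on a radial graph, the boundary term has the sign of $-\cot R$. This is favourable exactly when the cap is not convex.
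\item For $R\le\pit$ we use the idea of Chodosh--Gianocca \cite{CG26} of representing an index form by a nonnegative divergence-free tensor on $\Sp^2$. We apply it both to the surface and to its dual, and deduce that one is constrained if and only if the other is.
\item For the counts we use a parameter in which the rotational equation becomes a uniform rotation. The relevant period function is then easily shown to be unimodal.
\end{itemize}

We claim no novelty for the rotational symmetry of \textit{embedded} FBMA with $R\le\pit$. In the Euclidean ball, Souam \cite{So26} showed that simple boundary implies embeddedness, and the limiting case $\gamma\to0$ of Theorem \ref{thm:dual} is treated in \cite{PZ26,So26}. Our count shows that $R(\delta)$ is injective for $\delta\le 0$, as asked in \cite[Remark 3.5]{dO24}; for the dual statement on axisymmetric cones, compare Firester--Tsiamis \cite[Theorem 1.5]{FT26}. The count also shows that $R(\delta)$ has a unique maximiser, which was left open in \cite{Pi26}, and it confirms the behaviour of the radius observed numerically in \cite[Remark 1.3]{NZ25}. Finally, Corollary \ref{cor:jacobi} answers \cite[Question 6.6]{NZ25}, on Jacobi fields, for constrained annuli.

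\begin{remark}
Rigidity does not extend to all pairs $(R,\gamma)$: Cerezo--Fern\'andez--Mira \cite[Section 10]{CFM24} constructed embedded non-rotational capillary minimal annuli in balls of $\Sp^3$. They also constructed non-rotational immersed FBMA, so some injectivity must be assumed. If only the boundary is assumed simple, then the constraint is necessary, as the strip $\frac1{\sqrt2}(e^{it},e^{i\varphi})$, $-\pit\le t\le\frac{5\pi}2$, shows. We do not decide whether every \textit{embedded} FBMA is automatically constrained, and we do not treat balls in hyperbolic space.
\end{remark}

\subsection{Overview of the paper}
Section \ref{sec:prelim} fixes notation and discusses polar duals and radial projections. Section \ref{sec:two-piece} shows that embedded constrained annuli satisfy the hypotheses of Theorem \ref{thm:radial}. Rotational symmetry is proven in Section \ref{sec:large} for $R>\pit$, and in Section \ref{sec:convex} for $R\le\pit$. In Section \ref{sec:rot} we count the rotational annuli and complete the proofs.

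\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $e_0,\dots,e_3$ be the standard basis of $\R^4$. The ball $B_R\subset\Sp^3$ has centre $e_0$, the distance from $e_0$ is $\rho$, and $\Sp^2$ is the unit sphere of $e_0^\perp=\R^3$. Congruence allows reparametrisations and isometries fixing $e_0$.

Throughout, $\Sigma$ is a compact annulus with interior $\mathring\Sigma$ and boundary circles $\Gamma_1,\Gamma_2$, and $x:\Sigma\to\Sp^3$ is a minimal immersion, smooth up to the boundary. We write $g$ for the induced metric, $\eta$ for the outer conormal, $\nu$ for a unit normal, and $A=\ip{d\nu}{dx}$. Then
\[
\nabla^2x=-g\,x-A\,\nu,\qquad \Delta x=-2x,\qquad \Delta\nu=-|A|^2\nu .
\]
For $a\in\R^4$ we put $x_a=\ip xa$, and we abbreviate $x_{e_0}$ to $x_0$; likewise for other vectors. We decompose $x=x_0e_0+X$ and $\nu=\nu_0e_0+N$. Where $X$ and $N$ are nonzero, we set
\[
\theta=X/|X|,\qquad \mathbf n=N/|N|.
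\]

\begin{definition}[\cite{NZ25}]
Let $R\in(0,\pi)$ and $\gamma\in(0,\pit]$. We call $x$ an \textit{$(R,\gamma)$-minimal annulus} if $x(\pr\Sigma)\subset\pr B_R$ and, for some global choice of $\nu$, we have $\ip{\eta}{\pr_\rho}=\sin\gamma$ and $\ip{\nu}{\pr_\rho}=\cos\gamma$ on $\pr\Sigma$. An FBMA is the case $\gamma=\pit$, and a capillary annulus in the hemisphere is the case $R=\pit$.
\end{definition}

\subsection{Hopf differential}
The next lemma is essentially \cite[Section 4]{NZ25}. From now on, $\nu$ denotes the normal which it selects.

\begin{lemma}\label{lem:hopf}
An $(R,\gamma)$-minimal annulus has coordinates $(u,v)\in[0,\ell]\times(\R/\ell'\mathbb Z)$ and a unit normal $\nu$ for which
\[
g=e^{2\omega}(du^2+dv^2),\qquad A=-du^2+dv^2 .
\]
\end{lemma}
\begin{proof}
Parametrise $\Sigma$ conformally by a flat cylinder. The coefficient of the Hopf differential is holomorphic. It is real on $\pr\Sigma$, which consists of curvature lines by Joachimsthal's theorem. Hence it is a real constant. If this constant is nonzero, we rescale the coordinates and choose the sign of $\nu$.

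Otherwise $A\equiv0$. Then $\nabla^2x_0=-x_0g$ and $x_0^2+|\nabla x_0|^2$ is a positive constant, so every critical point of $x_0$ is a nondegenerate extremum. Since $\pr_\eta x_0<0$ on $\pr\Sigma$, there is at least one. As $\chi(\Sigma)=0$, this contradicts the Poincar\'e--Hopf theorem.
\end{proof}

Put $\Psi=e^{-2\omega}$. Then $|A|^2=2\Psi^2$, and the Weingarten and Gauss equations read
\begin{equation}\label{eq:gauss}
\pr_u\nu=-\Psi\,\pr_ux,\qquad \pr_v\nu=\Psi\,\pr_vx,\qquad \Delta\log\Psi=2-|A|^2 .
\end{equation}
For an FBMA we write $c=\cot R$. Along $\pr\Sigma$ we have $\nu_0=0$ and
\begin{equation}\label{eq:frame}
x=\cos R\,e_0+\sin R\,\theta,\qquad \eta=-\sin R\,e_0+\cos R\,\theta=c\,x-\frac{e_0}{\sin R}.
\end{equation}
In particular, $\pr\Sigma$ has geodesic curvature $\pr_\eta\omega=c$, and
\begin{equation}\label{eq:bdry}
\pr_\eta X=cX,\qquad \pr_\eta\Psi=-2c\Psi,\qquad \pr_\eta\nu_0=\Psi\sin R,\qquad \pr_\eta N=-\Psi\cos R\,\theta .
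\end{equation}

\subsection{Polar duals}\label{sec:dual}
The \textit{polar dual} of $x$ is $\tilde x=-\nu$; see \cite{La70} and \cite[Section 5]{NZ25}. By \eqref{eq:gauss}, it is a minimal immersion with the same conormal vector $\eta\in\R^4$ as $x$. Its second fundamental form with respect to the normal $-x$ is again $A$.

If $x$ is an FBMA, then \eqref{eq:frame} shows that $\tilde x$ is a $(\pit,\min\{R,\pi-R\})$-minimal annulus. Conversely, let $\tilde x$ be a $(\pit,\gamma)$-minimal annulus and let $x$ be its polar dual. On $\pr\Sigma$ we then have $x_0=\cos R$ and $\eta_0=-\sin R$ for a single $R\in\{\gamma,\pi-\gamma\}$. Thus $x$ is an FBMA in $(\Sp^3,\pr B_R)$, and its polar dual is $\tilde x$.

Let $\mathbf t$ be the unit tangent of a boundary circle $\Gamma_i$ of an FBMA. Then $(\theta,\mathbf t,\nu)$ is an orthonormal frame of $\R^3$, whose arclength derivatives are
\[
\theta'=\frac{\mathbf t}{\sin R},\qquad \nu'=\Psi\,\mathbf t,\qquad \mathbf t'=-\frac{\theta}{\sin R}-\Psi\nu .
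\]
So $\theta|_{\Gamma_i}$ and $\nu|_{\Gamma_i}$ are mutually polar curves in $\Sp^2$, with nowhere vanishing geodesic curvature. It is classical that such a curve, when simple, bounds a strictly convex disc. Each tangent great circle then meets the disc in just one point, so the polar curve is simple too. Hence \textit{$x$ has simple boundary if and only if $\tilde x$ does}. In that case we denote by $D_i$ and $D_i^*$ the closed convex discs bounded by $\theta(\Gamma_i)$ and $\nu(\Gamma_i)$. Their outer conormals are $\nu$ and $\theta$, respectively.

\subsection{Radial projections}
\begin{definition}
An FBMA is \textit{radial} if it has simple boundary and $\nu_0\ne0$ on $\mathring\Sigma$.
\end{definition}

This is the hypothesis of Theorem \ref{thm:radial}. By \eqref{eq:bdry}, a radial FBMA has $\nu_0<0$ on $\mathring\Sigma$. The following covering argument is close to those in \cite[Section 5.3]{NZ25} and \cite{KM24}.

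\begin{lemma}\label{lem:proj}
Let $x$ be an FBMA with simple boundary.
\begin{enumerate}[(a)]
\item If $x$ is radial, then $X$ does not vanish, $D_1\cap D_2=\emptyset$, and $\theta$ is a homeomorphism from $\Sigma$ onto $\Sp^2\setminus(\mathring D_1\cup\mathring D_2)$ which is a diffeomorphism on $\mathring\Sigma$. In particular, $x$ is an embedding.
\item If $R\le\pit$ and $x_0>0$ on $\mathring\Sigma$, then the same conclusions hold with $N,\mathbf n,D_i^*,\nu$ in place of $X,\theta,D_i,x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Where $\nu_0\neq0$, we have $x\ne\pm e_0$ and $\pr_\rho$ is transverse to the surface. So $\theta$ is a local diffeomorphism on $\mathring\Sigma$. For $p\in\Gamma_i$ and $a=\nu(p)$ we have $D_i\subset\{\ip{\cdot}{a}\le0\}$, while $x_a=\pr_ux_a=0$ and $\pr_u^2x_a=1$ at $p$. Hence $\Gamma_i$ has a closed collar $U$ with $\theta(U\setminus\Gamma_i)\cap D_i=\emptyset$.

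Let $C$ be an open annulus adjoining $D_i$ from outside, thin enough to miss the image of the other boundary circle of $U$. Then $\theta:U\cap\theta^{-1}(C)\to C$ is a proper local diffeomorphism, hence a covering. One component of its domain contains all interior points near $\Gamma_i$, and therefore a loop whose image generates $\pi_1(C)$. This component is mapped injectively.

Now glue $D_1$ and $D_2$ to $\Sigma$ along $\theta$, and extend $\theta$ by the inclusions. The result is a locally injective continuous map from a topological sphere to $\Sp^2$. By invariance of domain it is a covering, and hence a homeomorphism.

(b) Exchange the roles of $x$ and $\nu$, and take $a=\theta(p)$. If $R<\pit$, then $\nu_a=0$ and $\pr_\eta\nu_a<0$ at $p$. If $R=\pit$, then $\nu_a=\pr_u\nu_a=0$ and $\pr_u^2\nu_a=1$ at $p$. In both cases interior points near $\Gamma_i$ are mapped outside $D_i^*$, and the rest of the proof is unchanged.
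\end{proof}

\section{The two-piece property}\label{sec:two-piece}

Two-piece properties go back to Ros \cite{Ros95}; see \cite{LM21,KM24} for the Euclidean ball. The proposition below falls under the general results of \cite[Section 3]{NZ25}. We give a short direct proof for annuli, which makes it plain that the cap need not be convex. As in \cite{NZ25}, it amounts to minimising a hyperbolic distance.

\begin{proposition}\label{prop:two-piece}
Let $R\in(0,\pi)$, and let $x$ be an embedded FBMA constrained in $B_R$. Then $\{x_a>0\}$ is connected for every unit vector $a\perp e_0$, and $x$ is radial.
\end{proposition}
\begin{proof}
Suppose that $U,U'$ are distinct components of $\{x_a>0\}$. For $(p,q)\in U\times U'$, write $x=x(p)$ and $y=x(q)$, and let $r$ be the distance from $p$ to $q$ in the flat metric $du^2+dv^2$. By embeddedness, $1-\ip xy\ge r^2/C$ for some constant $C$. On a shortest flat segment from $p$ to $q$, the function $x_a$ has a nonpositive interior minimum. Taylor's theorem then gives $x_a,y_a\le Cr^2$, after enlarging $C$. Therefore
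\[
\frac{1-\ip xy}{x_ay_a}\ge\frac{1}{C^2\min\{x_a,y_a\}},
\]
and the left side attains a minimum $m>0$ at some $(p,q)\in U\times U'$. Put $G=I+m\,a\otimes a$. The function $Z=1-\ip{Gx}{y}$ has a local minimum at $(p,q)$, with value $0$.

If $p\in\pr\Sigma$, then \eqref{eq:frame} gives $0\ge\pr_{\eta(p)}Z=(y_0-\cos R)/\sin R$. By the constraint, $q\in\pr\Sigma$ and this derivative vanishes. The same holds with $p$ and $q$ exchanged. So the two points are both interior or both on the boundary, and in either case $dZ=0$. This means that
\[
Gy=x+\beta\,\nu(p),\qquad Gx=y+\beta'\nu(q)
\]
for some $\beta,\beta'$. We have $G^2=I+m'a\otimes a$ with $m'=2m+m^2$. Hence $\beta^2=m'y_a^2>0$ and $\beta'^2=m'x_a^2>0$.

For $E\in T_p\Sigma$, let $E'$ be the projection of $GE$ to $T_q\Sigma$. We have $\ip{GE}{y}=0$ and $\beta'\ip{GE}{\nu(q)}=\ip{GE}{Gx}=m'E_ax_a$. Consequently $|E'|^2=|GE|^2-m'E_a^2=|E|^2$, so $E\mapsto E'$ is an isometry. Let $E_1,E_2$ be orthonormal principal directions at $p$. The Hessian of $Z$ in the direction $(tE_i,E_i')$ is
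\[
H_i(t)=t^2\bigl(1+\beta A(E_i,E_i)\bigr)-2t+1+\beta'A(E_i',E_i').
\]
In the boundary case we take $E_1=\eta(p)$. Then $E_1'=\eta(q)$, because $\ip{G\eta(p)}{\eta(q)}=1$ by \eqref{eq:frame}, and $E_2,E_2'$ are tangent to $\pr\Sigma$. Thus in both cases $H_i(t)\ge0$ for $t>0$. By minimality, $H_1(1)+H_2(1)=0$. So $H_1$ has a minimum at $t=1$, and $0=H_1'(1)=2\beta A(E_1,E_1)$. This contradicts Lemma \ref{lem:hopf}.

Now suppose that $\nu_0(p)=0$ at an interior point, and take $a=\nu(p)$. Then $x_a$ has a nondegenerate saddle at $p$, with value $0$. As $\{x_a>0\}$ is connected, there is a Jordan curve in $\{x_a>0\}\cup\{p\}$ which passes through $p$ from one positive sector to the other. Since $\Sigma$ is planar, this curve separates the two negative sectors. But $\{x_{-a}>0\}$ is also connected, a contradiction.
\end{proof}

\section{Caps beyond the hemisphere}\label{sec:large}

In this section we prove the following.

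\begin{proposition}\label{prop:large}
A radial FBMA with $R>\pit$ satisfies $\pr_v\omega\equiv0$.
\end{proposition}

The two-point function, its interior computation, and the final third-order argument are due to Brendle \cite{Br13}. The new points are Lemma \ref{lem:contact} and the boundary inequality \eqref{eq:good-sign}.

\subsection{Tangent balls at the boundary}
The next lemma does not assume that $x$ is constrained. This matters for Theorem \ref{thm:dual}, where only the dual is known to be constrained.

\begin{lemma}\label{lem:contact}
Let $x$ be a radial FBMA, let $p\in\Sigma$ and $\mu>0$, and put $W=\mu x(p)-\nu(p)$. Suppose that $\zeta=\mu-\ip Wx$ is nonnegative on $\Sigma$ and vanishes at $q$.
\begin{enumerate}[(a)]
\item If $p\in\pr\Sigma$, then $q\in\pr\Sigma$.
\item If $p\in\mathring\Sigma$, then $d\zeta=0$ at $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $W=W_0e_0+w$. Then $\zeta=\sin\rho\,\bigl(h(\rho)-\ip w\theta\bigr)$, where
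\[
h(r)=\frac{\mu-W_0\cos r}{\sin r},\qquad h'(r)=\frac{W_0-\mu\cos r}{\sin^2r}.
\]
The numerator of $h'$ is increasing, so a critical point of $h$ is its strict minimum on $(0,\pi)$. The hypothesis says that
\begin{equation}\label{eq:ball}
\ip w\theta\le h(\rho)\quad\text{on }\Sigma,\qquad\text{with equality at $p$ and at $q$.}
\end{equation}

(a) Let $p\in\Gamma_i$. Then $W_0=\mu\cos R$, so $h$ has its minimum at $R$. By \eqref{eq:ball}, the open round disc $C=\{\xi\in\Sp^2:\ip w\xi>h(R)\}$ misses $\pr D_i$. Its boundary passes through $\theta(p)$ with inner conormal $-\nu(p)$, which is also the inner conormal of $D_i$. Hence $\overline C\subset D_i$. Since $\ip{w}{\theta(q)}=h(\rho(q))\ge h(R)$, we have $\theta(q)\in D_i$. By Lemma \ref{lem:proj}, $q\in\pr\Sigma$.

(b) We may assume that $q\in\pr\Sigma$. Then the tangential derivative of $\zeta$ vanishes at $q$, and $0\ge\pr_\eta\zeta(q)=\sin R\;h'(R)$. Suppose that $h'(R)<0$. We have $h'(\rho(p))>0$, because $W_0-\mu x_0(p)=-\nu_0(p)>0$. So $h$ has its minimum at some $r_*\in(R,\rho(p))$, and the connected open set $C=\{\xi\in\Sp^2:\ip w\xi>h(r_*)\}$ contains both $\theta(p)$ and $\theta(q)$.

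Follow a path in $C$ from $\theta(p)$ to $\theta(q)$ until it first meets $D_1\cup D_2$. By Lemma \ref{lem:proj}, this portion lifts to a path in $\Sigma$ from $p$ to $\pr\Sigma$. At some point of the lift we have $\rho=r_*$, and there \eqref{eq:ball} fails. Hence $h'(R)=0$, as required.
\end{proof}

\subsection{The two-point function}
\begin{proof}[Proof of Proposition \ref{prop:large}]
For $p\ne q$, write $x=x(p)$, $\nu=\nu(p)$, $y=x(q)$ and $\sd=1-\ip xy$. By Lemma \ref{lem:proj}, $\sd>0$. Taylor expansion along flat segments gives $-\ip\nu y/\sd\le\Psi(p)+o(1)$, uniformly as $(p,q)$ approaches the diagonal. So for $\epsilon\ge0$ the number
\[
\kappa_\epsilon=\sup_{p\ne q}\ e^{\epsilon u(p)^2}\,\frac{-\ip\nu y}{\Psi(p)\,\sd}
\]
is finite, and $\kappa_\epsilon\ge\kappa_0$.

\textbf{Claim:} $\kappa_0\le1$.

Suppose not, and fix $\kappa\in(1,\kappa_0)$. Since $c<0$, we may choose $\epsilon>0$ so small that
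\[
\kappa e^{\epsilon\ell^2}\le\kappa_0,\qquad \epsilon\max_{\pr\Sigma}|\pr_\eta(u^2)|<-c\,(1-\kappa^{-1}).
\]
The function $\mu=\kappa_\epsilon e^{-\epsilon u^2}\Psi$ then satisfies $\mu\ge\kappa\Psi$. Also $\kappa_\epsilon>e^{\epsilon\ell^2}$, so the supremum defining $\kappa_\epsilon$ is attained at a pair $p\ne q$. Thus
\[
Z=\mu(p)\,\sd+\ip\nu y
\]
is nonnegative on $\Sigma\times\Sigma$ and vanishes at this pair.

Suppose that $p\in\pr\Sigma$. By Lemma \ref{lem:contact}(a) we have $y_0=\cos R$, so \eqref{eq:frame} gives $\ip{\eta(p)}{y}=-c\,\sd$. Using \eqref{eq:bdry}, we find
\begin{equation}\label{eq:good-sign}
\pr_{\eta(p)}Z=\sd\,\pr_\eta\mu-(\mu+\Psi)\ip{\eta(p)}{y}
=\sd\,\bigl(-c\,(\mu-\Psi)-\epsilon\mu\,\pr_\eta(u^2)\bigr)>0 .
\end{equation}
This is impossible at a minimum. So $p$ is interior, and Lemma \ref{lem:contact}(b) gives $dZ=0$ at $(p,q)$. The Hessian of $Z$ is nonnegative on at least a half-space of directions, and hence in all directions.

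Let $E_1,E_2$ be orthonormal principal directions at $p$, with principal curvatures $k_1=-\Psi$ and $k_2=\Psi$. Put $\mu_i=d\mu(E_i)$ and $t_i=\ip{E_i}{y}$. The vanishing of $dZ$ says that
\begin{equation}\label{eq:first}
\mu_i\,\sd=(\mu-k_i)\,t_i,
\end{equation}
and that $W=\mu x-\nu$ is orthogonal to $T_q\Sigma$. Since $\ip Wx=\ip Wy=\mu<|W|$, we have $T_p\Sigma=\{x,W\}^\perp$ and $T_q\Sigma=\{y,W\}^\perp$. The reflection which exchanges $x$ and $y$ fixes $W$. It therefore sends the $E_i$ to an orthonormal basis
\[
E_i'=E_i+\frac{t_i}{\sd}(x-y)
\]
of $T_q\Sigma$. Using $Z=0$ and \eqref{eq:first}, we compute
\begin{align*}
\Delta_pZ&=\sd\,\bigl(\Delta\mu+(|A|^2-2)\mu\bigr)-2\sum_i\mu_it_i+2\mu,\\
\Delta_qZ&=2\mu,\\
\pr_{E_i'}\pr_{E_i}Z&=-\mu_it_i-(\mu-k_i)\Bigl(1-\frac{t_i^2}{\sd}\Bigr)=-(\mu-k_i).
\end{align*}
Sum the Hessian over the directions $(E_i,E_i')$ and divide by $\sd$. Since $0<\mu-k_i<2\mu$, we obtain
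\[
0\le\Delta\mu+(|A|^2-2)\mu-\sum_i\frac{2\mu_i^2}{\mu-k_i}\le\mu\,\bigl(\Delta\log\mu+|A|^2-2\bigr).
\]
By \eqref{eq:gauss}, the right side equals $-\epsilon\mu\,\Delta(u^2)=-2\epsilon\mu\Psi<0$. This contradiction proves the claim.

Now regard $W=\Psi x-\nu$ as a function on $\Sigma$. By the claim, $q\mapsto\ip{W(p)}{x(q)}$ is largest at $q=p$. By \eqref{eq:gauss} we have $\pr_vW=(\pr_v\Psi)\,x$. Differentiating the identity $\ip{W}{\pr_vx}=0$ twice in $v$ gives
\[
\ip{W}{\pr_v^2x}=0,\qquad \ip{W}{\pr_v^3x}=e^{2\omega}\,\pr_v\Psi .
\]
The last quantity must vanish at a maximum along the closed $v$-line through $p$. As $p$ is arbitrary, $\pr_v\Psi\equiv0$.
\end{proof}

\section{Convex caps}\label{sec:convex}

The goal of this section is the following.

\begin{proposition}\label{prop:convex}
Let $R\le\pit$, and let $x$ be an FBMA with simple boundary. Then $x$ is constrained if and only if it is radial. In that case, $\pr_v\omega\equiv0$.
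\end{proposition}

As in \cite{NZ25}, we consider the quadratic forms
\[
Q^{\mathrm S}(\psi)=\int_\Sigma\bigl(|\nabla\psi|^2-2\psi^2\bigr)-c\int_{\pr\Sigma}\psi^2,\qquad
Q^{\mathrm A}(\psi)=Q^{\mathrm S}(\psi)-\int_\Sigma|A|^2\psi^2 .
\]
The latter is the second variation of area.

\subsection{Divergence-free tensors on the sphere}
An index bound of the following kind is the key step in \cite{CG26}. We derive it from Minkowski's quadratic inequality for mixed volumes of convex bodies in $\R^3$ \cite[Theorem 7.3.1]{Sch14}:
\begin{equation}\label{eq:mink}
\mathsf V(K_1,K_2,K)^2\ge \mathsf V(K_1,K_1,K)\,\mathsf V(K_2,K_2,K).
\end{equation}

\begin{lemma}\label{lem:mink}
Let $T$ be a finite measure on $\Sp^2$ with values in nonnegative symmetric $2$-tensors. Suppose that $\int\ip{T}{\nabla Y}=0$ for every smooth vector field $Y$ on $\Sp^2$. Then for all $\phi\in C^\infty(\Sp^2)$,
\[
\int T(\nabla\phi,\nabla\phi)\ge\min_{t\in\R}\int(\phi-t)^2\tr T .
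\]
\end{lemma}
\begin{proof}
The inequality passes to weak limits. So we may average $T$ over $\mathrm{SO}(3)$ against a smooth approximate identity and add a small multiple of the metric $I$. Then $T$ is smooth, positive definite and divergence-free.

The tensor $B=(\tr T)I-T$ is positive definite and Codazzi. Viewed as an $\R^3$-valued $1$-form it is closed, so $B=dP$. The function $h(\xi)=\ip{P(\xi)}{\xi}$ satisfies $\nabla^2h+hI=B$, and is thus the support function of a convex body $K$. If $K_1,K_2$ have smooth support functions $h_1,h_2$, then
\[
6\,\mathsf V(K_1,K_2,K)=\int h_1\ip{T}{\nabla^2h_2+h_2I}=\int h_1h_2\tr T-\int T(\nabla h_1,\nabla h_2).
\]
The lemma is now \eqref{eq:mink}, with $h_2=1$ and with $h_1$ equal to $\phi$ plus a large constant.
\end{proof}

Let $F:\Sigma\to\R^3\setminus\{0\}$ satisfy $\Delta F=-\mathcal VF$ for some function $\mathcal V$, and put $f=F/|F|$. The components of this equation along $f$ and orthogonal to $f$ give
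\begin{equation}\label{eq:polar}
(\Delta+\mathcal V)|F|=|F||df|^2,\qquad \dv(|F|^2\nabla f)=-|F|^2|df|^2f .
\end{equation}
Let $T_F$ be the pushforward by $f$ of the area measure weighted by $|F|^2\sum_idf(E_i)\otimes df(E_i)$, where $E_1,E_2$ is any orthonormal frame. For $\phi\in C^\infty(\Sp^2)$, put $\psi=|F|\,(\phi\circ f)$. Integrating by parts with \eqref{eq:polar}, we get
\begin{align}
\int\ip{T_F}{\nabla Y}&=\int_{\pr\Sigma}|F|^2\ip{\pr_\eta f}{Y\circ f},\label{eq:T1}\\
\int T_F(\nabla\phi,\nabla\phi)-\int\phi^2\tr T_F&=\int_\Sigma\bigl(|\nabla\psi|^2-\mathcal V\psi^2\bigr)-\int_{\pr\Sigma}\psi^2\,\pr_\eta\log|F|,\label{eq:T2}\\
\int\phi\,\tr T_F&=\int_\Sigma\psi\,(\Delta+\mathcal V)|F|=:\Lambda_F(\psi).\label{eq:T3}
\end{align}

\subsection{The constraint and its dual}
\begin{lemma}\label{lem:con-rad}
If $R\le\pit$, then a constrained FBMA with simple boundary is radial.
\end{lemma}
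\begin{proof}
Lemma \ref{lem:proj}(b) applies, and we take $F=N$ and $\mathcal V=|A|^2$. On $\pr\Sigma$ we have $|N|=1$ and $\pr_\eta\mathbf n=-\Psi\cos R\,\theta$. The length element of $\pr D_i^*$ is $\Psi$ times that of $\Gamma_i$, and its outer conormal is $\theta$. So the right side of \eqref{eq:T1} equals $-\cos R\int_{D_1^*\cup D_2^*}\dv Y$. Hence Lemma \ref{lem:mink} applies to
\[
T=T_N+\cos R\cdot\mathbf 1_{D_1^*\cup D_2^*}\,I .
\]

Every $\psi\in C_c^\infty(\mathring\Sigma)$ has the form $|N|\,(\phi\circ\mathbf n)$, with $\phi$ smooth and zero on both discs. By \eqref{eq:T2}, \eqref{eq:T3} and density,
\[
\tilde Q(\psi):=\int_\Sigma\bigl(|\nabla\psi|^2-|A|^2\psi^2\bigr)\ge0\qquad\text{for }\psi\in H^1_0(\Sigma)\text{ with }\Lambda_N(\psi)=0 .
\]
The function $\nu_0$ lies in the kernel of $\tilde Q$ on $H^1_0(\Sigma)$. By Green's identity and \eqref{eq:bdry}, $\Lambda_N(\nu_0)=-\int_{\pr\Sigma}\Psi\sin R\ne0$. So $\tilde Q\ge0$ on all of $H_0^1(\Sigma)$. Thus $\nu_0$ is a first Dirichlet eigenfunction of $\Delta+|A|^2$, and has no interior zero.
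\end{proof}

\begin{lemma}\label{lem:rad-con}
If $R\le\pit$, then a radial FBMA is constrained, and
\begin{equation}\label{eq:index}
Q^{\mathrm S}(\psi)\ge0\qquad\text{for }\psi\in H^1(\Sigma)\text{ with }\int_{\pr\Sigma}\psi=0 .
\end{equation}
\end{lemma}
\begin{proof}
Take $F=X$ and $\mathcal V=2$. By \eqref{eq:bdry}, $\pr_\eta\theta=0$ and $\pr_\eta\log|X|=c$. So Lemma \ref{lem:mink} applies to $T_X$, and the right side of \eqref{eq:T2} is $Q^{\mathrm S}(\psi)$. By Lemma \ref{lem:proj}(a), the functions $|X|\,(\phi\circ\theta)$ include $C_c^\infty(\mathring\Sigma)$ and realise all smooth boundary values. They are therefore dense in $H^1(\Sigma)$, and $Q^{\mathrm S}\ge0$ on $\ker\Lambda_X$.

Green's identity gives
\begin{equation}\label{eq:x0}
\Lambda_X(x_0)=|\pr\Sigma|,\qquad Q^{\mathrm S}(x_0,\psi)=-\frac1{\sin R}\int_{\pr\Sigma}\psi,\qquad Q^{\mathrm S}(x_0)=-c\,|\pr\Sigma|\le0 .
\end{equation}
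Given $\psi$ as in \eqref{eq:index}, choose $t$ with $\Lambda_X(\psi+tx_0)=0$. Then $0\le Q^{\mathrm S}(\psi+tx_0)\le Q^{\mathrm S}(\psi)$, which proves \eqref{eq:index}.

The function $\psi=\min\{x_0,0\}$ vanishes near $\pr\Sigma$, and $Q^{\mathrm S}(\psi)=Q^{\mathrm S}(x_0,\psi)=0$. By \eqref{eq:index} it minimises $Q^{\mathrm S}$ on $H_0^1(\Sigma)$, so it solves $(\Delta+2)\psi=0$. The strong maximum principle gives $\psi\equiv0$. Hence $x_0$ is nonnegative, superharmonic and nonconstant, so $x_0>\cos R$ on $\mathring\Sigma$.
\end{proof}

\subsection{Rotational symmetry}
The last step is the argument of Fraser--Schoen \cite[Theorem 6.6]{FS16}, which was carried over to caps by Lima--Menezes \cite{LM23}. We include a short version.

\begin{proof}[Proof of Proposition \ref{prop:convex}]
By the two lemmas, it remains to deduce $\pr_v\omega\equiv0$ from \eqref{eq:index}. Call a smooth map $V:\Sigma\to\R^4$ \textit{admissible} if $V\perp x$ on $\Sigma$ and $V_0=0$ on $\pr\Sigma$. These are the velocities of variations of $x$ through maps $(\Sigma,\pr\Sigma)\to(\Sp^3,\pr B_R)$. The second variation of the Dirichlet energy is $S(V)=\sum_{j=0}^3Q^{\mathrm S}(\ip{V}{e_j})$. By \eqref{eq:index}, $S(V)\ge0$ whenever the vector $\int_{\pr\Sigma}V\in e_0^\perp$ vanishes.

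The field $\pr_vx$ is admissible. Differentiating $\Delta x=-2x$ and \eqref{eq:frame} in $v$ gives
\begin{equation}\label{eq:xv}
(\Delta+2)\pr_vx=-4(\pr_v\omega)\,x\ \text{ on }\Sigma,\qquad(\pr_\eta-c)\pr_vx=(\pr_v\omega)\,\eta\ \text{ on }\pr\Sigma .
\end{equation}
Hence $S(\pr_vx,V)=0$ for every admissible $V$.

Next let $a\in\R^4\setminus\{0\}$ satisfy $\int x_a\Psi\,du\,dv=0$. Solve $(\pr_u^2+\pr_v^2)w_1=2\,\pr_u(x_a\Psi)$ with $w_1=0$ on $\pr\Sigma$. The form $-\pr_vw_1\,du+(\pr_uw_1-2x_a\Psi)\,dv$ is closed, and averaging its period over $u$ shows that the period is zero. Let $w_2$ be its primitive with mean zero. Then
\[
V=x_a\nu+w_1\,\pr_ux+w_2\,\pr_vx
\]
is admissible. The equations $\pr_uw_1-\pr_vw_2=2x_a\Psi$ and $\pr_vw_1+\pr_uw_2=0$ say that $V$ preserves conformality to first order. So energy and area agree to second order along the variation. Using \eqref{eq:x0}, and that the components of $X$ lie in $\ker Q^{\mathrm S}$, we get
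\[
S(V)=Q^{\mathrm A}(x_a)=a_0^2\,Q^{\mathrm S}(x_0)-\int_\Sigma|A|^2x_a^2<0 .
\]

As $V$ depends linearly on $a$, we obtain a $3$-dimensional space of admissible fields on which $S$ is negative definite. On this space the map $V\mapsto\int_{\pr\Sigma}V\in e_0^\perp$ is injective, hence bijective. Choose $V$ in it with $\int_{\pr\Sigma}(\pr_vx+V)=0$. Then $0\le S(\pr_vx+V)=S(V)$, so $V=0$. Thus each component of $\pr_vx$ has zero boundary integral and gives equality in \eqref{eq:index}. It follows that $(\Delta+2)\pr_vx=0$, and \eqref{eq:xv} gives $\pr_v\omega\equiv0$.
\end{proof}

\section{Rotationally symmetric minimal annuli}\label{sec:rot}

\subsection{The family $\cA_\delta$}
The surfaces below are the rotational annuli considered in \cite{LM23,dO24}, in a parametrisation suited to counting. For $\delta\in(-\pit,\pit)$, define functions $\alpha\in(0,\pit)$ and $\tau\in(-\pit,\pit)$ of $\sigma\in\R$ by
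\begin{equation}\label{eq:circle}
(\sin\tau,\ -\cos\tau\cos2\alpha,\ \cos\tau\sin2\alpha)=(\sin\delta\sin\sigma,\ \sin\delta\cos\sigma,\ \cos\delta).
\end{equation}
Explicitly, $\alpha=\frac\pi4+\frac12\arctan(\tan\delta\cos\sigma)$. Up to translation in $\sigma$, these are all the solutions, with values in the stated ranges, of
\begin{equation}\label{eq:ode}
\dot\alpha=-\sin\alpha\cos\alpha\tan\tau,\qquad\dot\tau=-\cos2\alpha .
\end{equation}
Indeed, \eqref{eq:ode} says precisely that the left side $(P_1,P_2,P_3)$ of \eqref{eq:circle} has derivative $(P_2,-P_1,0)$.

The function $\alpha$ is even, and $\alpha(\sigma+\pi)=\pit-\alpha(\sigma)$. Hence
\begin{equation}\label{eq:cos}
0<\cos\alpha(\sigma)<1<\cos\alpha(\sigma)+\cos\alpha(\sigma+\pi).
\end{equation}
Put $\Theta(\sigma)=\int_0^\sigma\cos\alpha$. By \eqref{eq:cos}, there is a unique $\vartheta=\vartheta(\delta)\in(\pit,\pi)$ with $\Theta(\vartheta)=\pit$, and it depends smoothly on $\delta$. Define $R(\delta)\in(0,\pi)$ by
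\begin{equation}\label{eq:radius}
\cos R(\delta)=-\sin\delta\,\sin\vartheta(\delta).
\end{equation}
We identify $\R^4$ with $\mathbb C^2$, so that $e_0=(1,0)$ and $e_1=(i,0)$. The annulus $\cA_\delta$ and its normal are given, for $|\sigma|\le\vartheta$ and $\varphi\in\R/2\pi\mathbb Z$, by
\begin{equation}\label{eq:family}
\begin{split}
x&=\bigl((\cos\alpha\cos\tau+i\sin\tau)\,e^{i\Theta},\ \sin\alpha\cos\tau\,e^{i\varphi}\bigr),\\
\nu&=\bigl(-\sin\alpha\,e^{i\Theta},\ \cos\alpha\,e^{i\varphi}\bigr).
\end{split}
\end{equation}

\begin{lemma}\label{lem:family}
Each $\cA_\delta$ is a radial FBMA which is embedded and constrained in $B_{R(\delta)}$. Its polar dual is embedded and constrained in the hemisphere. Distinct values of $\delta$ give noncongruent annuli, with noncongruent duals.
\end{lemma}
\begin{proof}
By \eqref{eq:ode} we have $\dot x=\sin^2\alpha\;\mathbf e$, where $\mathbf e$ is the unit vector
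\[
\mathbf e=\bigl((-\cos\alpha\sin\tau+i\cos\tau)\,e^{i\Theta},\ -\sin\alpha\sin\tau\,e^{i\varphi}\bigr).
\]
Moreover $\dot\nu=-\Psi\dot x$ and $\pr_\varphi\nu=\Psi\,\pr_\varphi x$, with $\Psi=\cot\alpha\sec\tau$. So $x$ is a minimal immersion with normal $\nu$. At $\sigma=\pm\vartheta$ we have $x_0=\cos R(\delta)$ and $\eta=\pm\mathbf e$, so that $\eta_0=-\sin R(\delta)$. Thus $x$ is an FBMA. It is radial because $\nu_0=-\sin\alpha\cos\Theta$, and hence embedded by Lemma \ref{lem:proj}. The same formula shows that $-\nu$ is constrained in the hemisphere. It is injective because $\Theta$ increases from $-\pit$ to $\pit$.

If $\delta\le0$, then $R(\delta)\le\pit$, and $x$ is constrained by Lemma \ref{lem:rad-con}. If $\delta>0$, then $\mathbf e_0=-\cos\alpha\sin\tau\cos\Theta-\cos\tau\sin\Theta<0$ for $0<\sigma\le\vartheta$. As $x_0$ is even in $\sigma$, the annulus is again constrained.

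Finally, the circle $\sigma=0$ is the set of points equidistant from the two boundary circles, both for $x$ and for its dual. There the positive principal curvature of $x$ is $\cot(\frac\pi4+\frac\delta2)$, and that of the dual is the reciprocal. Either number determines $\delta$.
\end{proof}

\begin{lemma}\label{lem:rot}
A radial FBMA with $\pr_v\omega\equiv0$ is congruent to some $\cA_\delta$.
\end{lemma}
\begin{proof}
Translations in $v$ preserve $g$ and $A$, so they are induced by a one-parameter subgroup of $\mathrm{SO}(4)$. This subgroup fixes $e_0$, since $e_0=\cos R\,x-\sin R\,\eta$ on $\pr\Sigma$. We may assume that it rotates the second factor of $\mathbb C^2$. Let $s$ be arclength along the $u$-lines, which are geodesics orthogonal to the orbits. Using $\pr_v\nu=\Psi\,\pr_vx$, we can write
\[
x=\bigl(z(s),\,b(s)e^{i\varphi}\bigr),\qquad\nu=\bigl(-\tilde z(s),\,\Psi b\,e^{i\varphi}\bigr),\qquad b>0 .
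\]
Here $\varphi\in\R/2\pi\mathbb Z$, because the boundary is simple.

At $\varphi=0$, the vectors $x,\pr_sx,\nu\in\mathbb C\times\R$ are the rows of an orthogonal matrix. We write its last column as
\[
(b,\ b',\ \Psi b)=(\sin\alpha\cos\tau,\ -\sin\alpha\sin\tau,\ \cos\alpha),\qquad \alpha\in(0,\tfrac\pi2),\quad|\tau|<\tfrac\pi2 .
\]
The equations $\pr_s\nu=-\Psi\,\pr_sx$ and $\pr_s^2x=-x+\Psi\nu$ give $(\Psi b)'=-\Psi b'$ and $b''=(\Psi^2-1)b$. Therefore $\alpha'=-\cot\alpha\tan\tau$ and $\tau'=1-\cot^2\alpha$. In the parameter $\sigma\in[\sigma_0,\sigma_1]$ defined by $ds=\sin^2\alpha\,d\sigma$, this system is \eqref{eq:ode}. So we may assume that \eqref{eq:circle} holds.

We have $|\tilde z|=\sin\alpha$ and $\tilde z'=\Psi z'$. Also $|\det(\tilde z,z')|=b$, as this is the minor complementary to the entry $b$. Hence $\arg\tilde z$ is monotone, with speed $\cos\alpha$ in the parameter $\sigma$. The function $\operatorname{Re}\tilde z=-\nu_0$ vanishes exactly at the two ends, so $\int_{\sigma_0}^{\sigma_1}\cos\alpha=\pi$. By \eqref{eq:cos},
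\[
\pi<\sigma_1-\sigma_0<2\pi .
\]

The boundary condition $\pr_\eta b=cb$ gives $\tau(\sigma_1)=-\tau(\sigma_0)$. If $\delta\neq0$, this means that $\sin\sigma_0+\sin\sigma_1=0$, which together with the last display forces $\frac12(\sigma_0+\sigma_1)\in\pi\mathbb Z$. Shifting $\sigma$ by $\pi$ only changes the sign of $\delta$, and for $\delta=0$ any shift is allowed. So we may assume that $[\sigma_0,\sigma_1]=[-\vartheta,\vartheta]$. After reflecting $e_1$ if necessary, $\tilde z=\sin\alpha\,e^{i\Theta}$. Thus $\nu$ is given by \eqref{eq:family}. So is $x$, as it is the unit normal of the immersion $\nu$ for which $b>0$.
\end{proof}

\subsection{The radius function}
\begin{proposition}\label{prop:count}
The function $R(\delta)$ attains a maximum $\bar R\in(\pit,\pi)$. It takes each value in $(0,\pit]\cup\{\bar R\}$ exactly once, and each value in $(\pit,\bar R)$ exactly twice. Its only critical point is the maximum point.
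\end{proposition}
\begin{proof}
By \eqref{eq:radius}, $R(\delta)-\pit$ has the sign of $\delta$, and $R'(0)\ne0$. Fix $t\in(0,\pit)$ and $\varepsilon\in\{\pm1\}$. For $\lambda\in(t,\pit)$, define $\sigma_\lambda\in(\pit,\pi)$ by $\sin\lambda\sin\sigma_\lambda=\sin t$, and set
\[
\Phi(\lambda)=\int_0^{\sigma_\lambda}\cos\alpha\,d\sigma,\qquad\text{with }\delta=\varepsilon\lambda .
\]
The solutions of $R(\delta)=\pit+\varepsilon t$ are exactly the numbers $\delta=\varepsilon\lambda$ with $\Phi(\lambda)=\pit$.

\textbf{Claim:} $\sin\lambda\;\Phi'(\lambda)$ decreases strictly from $+\infty$ to $-\infty$.

Since $\pr_\delta\alpha=\cos\sigma/(2\cos^2\tau)$ and $d\sigma_\lambda/d\lambda=-\tan\sigma_\lambda\cot\lambda$, we have
\[
\sin\lambda\;\Phi'(\lambda)=-\cos\alpha(\sigma_\lambda)\cos\lambda\tan\sigma_\lambda-\frac\varepsilon2\int_0^{\sigma_\lambda}\frac{\sin\alpha\,\sin\lambda\cos\sigma}{\cos^2\tau}\,d\sigma .
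\]
Substitute $r=|\tau|$, so that $\cos r\,dr=\sin\lambda\cos\sigma\,d\sigma$, and put $\chi(r)=\arccos(\cos\lambda/\cos r)$. On $[0,\pit]$ the variable $r$ rises from $0$ to $\lambda$, and $\alpha=\frac\pi4+\frac{\varepsilon\chi}2$. On $[\pit,\sigma_\lambda]$ it falls from $\lambda$ to $t$, and $\alpha=\frac\pi4-\frac{\varepsilon\chi}2$. Also, \eqref{eq:circle} gives $-\cos\lambda\tan\sigma_\lambda=\sin t\cot\chi(t)$. Therefore
\begin{align*}
\sin\lambda\;\Phi'(\lambda)={}&\sin t\,\cos\Bigl(\frac\pi4-\frac{\varepsilon\chi(t)}2\Bigr)\cot\chi(t)\\
&-\frac\varepsilon2\int_0^t\sin\Bigl(\frac\pi4+\frac{\varepsilon\chi}2\Bigr)\frac{dr}{\cos r}-\frac1{\sqrt2}\int_t^\lambda\sin\frac\chi2\,\frac{dr}{\cos r}.
\end{align*}
For fixed $r$, the angle $\chi\in[0,\pit)$ increases strictly with $\lambda$. So each of the last two terms, with its sign, is strictly decreasing in $\lambda$. The first term is too, since its logarithmic derivative in $\chi(t)$ is
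\[
\frac\varepsilon2\tan\Bigl(\frac\pi4-\frac{\varepsilon\chi(t)}2\Bigr)-\frac2{\sin2\chi(t)}\le\frac12-2<0 .
\]
As $\lambda\to t$ the first term tends to $+\infty$, and as $\lambda\to\pit$ the last tends to $-\infty$. In each case the other terms stay bounded. This proves the claim.

Thus $\Phi$ first increases strictly and then decreases strictly. As $\lambda\to t$ we have $\sigma_\lambda\to\pit$, so $\Phi$ has a limit smaller than $\pit$.

Let $\varepsilon=-1$. As $\lambda\to\pit$, the function $\cos\alpha$ tends to $1$ on $[0,\pit)$ and to $0$ on $(\pit,\pi]$. So $\Phi\to\pit$, necessarily from above. Hence $\max\Phi>\pit$, and $\Phi=\pit$ has exactly one solution.

Let $\varepsilon=1$. There are at most two solutions, so $R$ takes each value at most twice on $(0,\pit)$. As $\delta\to\pit$, the function $\cos\alpha$ tends to $0$ on $[0,\pit)$ and to $1$ on $(\pit,\pi]$. So $\vartheta\to\pi$ and $R(\delta)\to\pit=R(0)$. Hence $R$ attains a maximum $\bar R\in(\pit,\pi)$, and takes each value in $(\pit,\bar R)$ exactly twice. If $\bar R$ were attained twice, then slightly smaller values would be attained four times.

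Finally, suppose that $R'(\delta)=0$, where $\delta=\varepsilon\lambda$ and $R(\delta)=\pit+\varepsilon t$. Differentiating the relation $\Phi=\pit$ along the family gives $\Phi'(\lambda)=0$, so $\max\Phi=\pit$. Then $\varepsilon=1$ and the value $R(\delta)$ is taken only once. Hence $R(\delta)=\bar R$.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem \ref{thm:radial}]
The annulus is radial, so $\pr_v\omega\equiv0$ by Proposition \ref{prop:large} or Proposition \ref{prop:convex}. Now apply Lemma \ref{lem:rot}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fb}]
The annulus is radial: this follows from Proposition \ref{prop:two-piece} if it is embedded, and from Proposition \ref{prop:convex} if $R\le\pit$ and its boundary is simple. So Theorem \ref{thm:radial} applies. The count follows from Lemma \ref{lem:family} and Proposition \ref{prop:count}.
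\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
The first statement follows from Theorem \ref{thm:fb}, Lemma \ref{lem:family} and Section \ref{sec:dual}. For the converse, let $\tilde x$ be a constrained $(\pit,\gamma)$-minimal annulus with simple boundary. By Section \ref{sec:dual}, it is the polar dual of an FBMA $x$ with simple boundary and $R\in\{\gamma,\pi-\gamma\}$. Since $\nu_0=-\tilde x_0<0$ on $\mathring\Sigma$, the annulus $x$ is radial. By Theorem \ref{thm:radial} it is congruent to some $\cA_\delta$, and $\delta$ is unique by Lemma \ref{lem:family}. It remains to count the $\delta$ with $R(\delta)\in\{\gamma,\pi-\gamma\}$, which is done by Proposition \ref{prop:count}.
\end{proof}

\subsection{Jacobi fields}
Pigazzini \cite{Pi26} showed that a critical point of the radius produces a Jacobi field which is not induced by a rotation of the ball. We close by showing that no other degeneracy occurs.

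\begin{corollary}\label{cor:jacobi}
Let $x$ be an embedded FBMA constrained in $B_R$. If $R\ne\bar R$, then $\ker Q^{\mathrm A}$ has dimension $2$ and is induced by rotations of $B_R$. If $R=\bar R$, then it has dimension $3$.
\end{corollary}
\begin{proof}
We may take $x=\cA_\delta$, and expand in the Fourier modes $e^{in\varphi}$. Let $L=\Delta+|A|^2+2$. The function $b=\sin\alpha\cos\tau>0$ satisfies $\pr_\eta b=cb$. From $\Delta(be^{i\varphi})=-2be^{i\varphi}$ and $\Psi b=\cos\alpha$ we get
\[
L(be^{in\varphi})=\frac{1-n^2+2\cos^2\alpha}{b}\,e^{in\varphi}.
\]
For $|n|\ge2$, then, $b$ is a positive strict supersolution, and $Q^{\mathrm A}$ is positive definite on that mode. In any mode the boundary value problem is a Sturm--Liouville problem, so its solution is unique up to scale. For $|n|=1$, the solutions therefore come from the two rotations of $B_R$ which tilt the axis.

For $n=0$, the kernel splits into odd and even functions of $\sigma$. The odd solution of $Lf=0$ is $f=\sin\alpha\sin\sigma$. Indeed, $f\sin\delta$ is the normal component of the rotation of the first factor of $\mathbb C^2$, and the case $\delta=0$ follows by continuity. This solution fails the boundary condition, because $\pr_\sigma(f/b)=\cos\sigma/\cos^3\tau\ne0$ at $\sigma=\vartheta$.

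The even solution is $f=\ip{\pr_\delta x}{\nu}$, which equals $\frac12$ at $\sigma=0$. Let $V$ be the velocity of a boundary point as $\delta$ varies, so that $\ip V\nu=f$ and $\ip V\eta=R'(\delta)$. The normal at that point has velocity $-\nabla f+A(V^\top)-fx$, whose $e_0$-component must vanish. By \eqref{eq:frame}, this gives $(\pr_\eta-c)f=-\Psi R'(\delta)$, as in \cite[Theorem B]{Pi26}. So $f\in\ker Q^{\mathrm A}$ if and only if $R'(\delta)=0$. By Proposition \ref{prop:count}, this happens exactly when $R=\bar R$.
\end{proof}

\begin{thebibliography}{CFM24}

\bibitem[Br13]{Br13} S. Brendle, \emph{Embedded minimal tori in $S^3$ and the Lawson conjecture}, Acta Math. \textbf{211} (2013), 177--190.

\bibitem[CFM24]{CFM24} A. Cerezo, I. Fern\'andez and P. Mira, \emph{Free boundary CMC annuli in spherical and hyperbolic balls}, arXiv:2403.04595.

\bibitem[CG26]{CG26} O. Chodosh and M. Gianocca, preprint (2026), as described in the introductions of \cite{PZ26} and \cite{Zh26}.

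\bibitem[dO24]{dO24} M. R. de Oliveira, \emph{New free boundary minimal annuli of revolution in the 3-sphere}, arXiv:2404.12304.

\bibitem[FT26]{FT26} B. Firester and R. Tsiamis, \emph{Topology of minimal surfaces in the sphere from capillarity}, arXiv:2604.04928.

\bibitem[FL14]{FL14} A. Fraser and M. Li, \emph{Compactness of the space of embedded minimal surfaces with free boundary in three-manifolds with nonnegative Ricci curvature and convex boundary}, J. Differential Geom. \textbf{96} (2014), 183--200.

\bibitem[FS16]{FS16} A. Fraser and R. Schoen, \emph{Sharp eigenvalue bounds and minimal surfaces in the ball}, Invent. Math. \textbf{203} (2016), 823--890.

\bibitem[KM24]{KM24} R. Kusner and P. McGrath, \emph{On Steklov eigenspaces for free boundary minimal surfaces in the unit ball}, Amer. J. Math. \textbf{146} (2024).

\bibitem[La70]{La70} H. B. Lawson, Jr., \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. (2) \textbf{92} (1970), 335--374.

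\bibitem[LM21]{LM21} V. Lima and A. Menezes, \emph{A two-piece property for free boundary minimal surfaces in the ball}, Trans. Amer. Math. Soc. \textbf{374} (2021), 1661--1686.

\bibitem[LM23]{LM23} V. Lima and A. Menezes, \emph{Eigenvalue problems and free boundary minimal surfaces in spherical caps}, arXiv:2307.13556.

\bibitem[NZ25]{NZ25} K. Naff and J. J. Zhu, \emph{Free boundary and capillary minimal surfaces in spherical caps I: Low genus}, arXiv:2512.12877.

\bibitem[Ni85]{Ni85} J. C. C. Nitsche, \emph{Stationary partitioning of convex bodies}, Arch. Rational Mech. Anal. \textbf{89} (1985), 1--19.

\bibitem[PZ26]{PZ26} D. Parise and J. J. Zhu, \emph{Uniqueness of free boundary minimal annuli}, arXiv:2609.17512.

\bibitem[Pi26]{Pi26} A. Pigazzini, \emph{A degenerate free boundary minimal annulus and non-uniqueness in spherical caps beyond the hemisphere}, arXiv:2607.23534.

\bibitem[Ros95]{Ros95} A. Ros, \emph{A two-piece property for compact minimal surfaces in a three-sphere}, Indiana Univ. Math. J. \textbf{44} (1995), 841--849.

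\bibitem[Sch14]{Sch14} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second expanded edition, Cambridge University Press, 2014.

\bibitem[So26]{So26} R. Souam, \emph{Remarks on the critical catenoid and an overdetermined eigenvalue problem in $\mathbb S^2$}, arXiv:2610.06386.

\bibitem[Zh26]{Zh26} Y. Zhao, \emph{A spinorial proof of rigidity for free boundary minimal annuli}, arXiv:2612.35483.

\end{thebibliography}

\end{document}
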